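\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\KK{\mathbb{K}}
\def\xb{{\mathbf{x}}}

\begin{document}

\title[Split clutters \& Fr\"oberg's theorem]{Split clutters and an asymptotic Fr\"oberg theorem in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fr\"oberg's theorem describes the squarefree monomial ideals with a $2$-linear resolution. For every fixed $d$, we describe all but a proportion $2^{-cn}$ of the squarefree monomial ideals in $n$ variables with a $d$-linear resolution, and we give an asymptotic formula for their number. These ideals come from an explicit class of clutters, which we call split. Up to an exponentially small proportion of exceptions, linear resolution, linear quotients, chordality and decomposability therefore coincide, and Simon's conjecture holds in each fixed codimension. In contrast with the quadratic case, for $d\geq 3$ almost none of these ideals has a higher power with a linear resolution. We also show that almost all $k$-Leray complexes are $k$-collapsible.
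\end{abstract}
\maketitle

\section*{Introduction}

For squarefree monomial ideals generated in degree two, linearity of the resolution is completely understood. The ideal generated by the non-edges of a graph has a linear resolution exactly when the graph is chordal \cite{Fr}. This happens exactly when the graph is glued from complete graphs along cliques \cite{Dirac}, when the ideal has linear quotients, and when all its powers have linear resolutions \cite{HHZ}.

It is a long-standing problem to find a counterpart of these results for a $d$-uniform clutter $\C$ and the ideal $I(\bar\C)$ generated by its non-circuits. By Alexander duality \cite{ER}, this amounts to describing the Cohen--Macaulay complexes of codimension $d$. Much of what is known for $d\geq3$ is negative:
\begin{itemize}
\item Linearity depends on the characteristic of the field \cite{Reisner}.
\item Bigdeli, Yazdan Pour and Zaare-Nahandi introduced chordal clutters, whose ideals have linear resolutions over all fields \cite{BYZ1}, and decomposable clutters, whose ideals have linear quotients \cite{BYZ2}. However, linear quotients imply neither decomposability \cite[Example 2.7]{BYZ2} nor chordality \cite{BB}.
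\item It was conjectured in \cite{BYZ2} that decomposable clutters are chordal. This would imply Simon's conjecture \cite{Simon} that every partial shelling of a skeleton of a simplex can be completed. Simon's conjecture has been disproved by Bolognini and Sentinelli \cite{BS}; see also \cite{Oh}.
\item The square of an ideal with linear quotients need not have a linear resolution \cite{Sturmfels}.
\end{itemize}

These examples leave open what an ideal with a linear resolution usually looks like, how many such ideals there are, and which of the failures are typical. We answer these questions in every degree.

Call a $d$-uniform clutter \emph{split} if its vertex set has a partition $(A,B)$ such that no $d$-subset of $B$ is a circuit and every $d$-set with at least two vertices in $A$ is a circuit. Equivalently,
\[
I(\bar\C)=(\xb_F\colon F\subseteq B,\ |F|=d)+\sum_{a\in A}x_aJ_a ,
\]
where each $J_a$ is generated by an arbitrary set of squarefree monomials of degree $d-1$ in the variables indexed by $B$. Put
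\[
s_{n,d}=\sum_{a=0}^n\binom na2^{a\binom{n-a}{d-1}},\qquad\text{so that}\qquad
\log_2s_{n,d}\sim\Big(1-\frac1d\Big)^{d-1}\binom nd .
\]

\begin{thm*}
For every $d\geq2$ there is $c>0$ such that the following holds over every field $\KK$. The number of squarefree monomial ideals in $\KK[x_1,\ldots,x_n]$ with a $d$-linear resolution is $(1+O(2^{-cn}))s_{n,d}$, and all but a proportion $O(2^{-cn})$ of them come from split clutters.
\end{thm*}

The proof needs only that the first $d-1$ syzygy matrices are linear (Theorem~\ref{main}). The error term is optimal up to the value of $c$ (Example~\ref{sharp}).

Split clutters are chordal and decomposable, and their dual complexes satisfy Simon's conjecture. So the failures in the first three items above are exponentially rare. The last one is the rule: for $d\geq3$, almost every squarefree monomial ideal $I$ with a $d$-linear resolution has no linear power $I^s$ with $s\geq2$ (Corollary~\ref{froberg}). Our result is asymptotic and concerns fixed $d$. It is not a criterion for an individual ideal, and we do not compute $c$.

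For $d=2$ the result is known. Bender, Richmond and Wormald \cite{BRW} proved that almost all chordal graphs are split, and Pr\"omel and Steger \cite{PS} extended this to graphs without induced $4$-cycles. Engstr\"om and Orlich \cite{EO} applied results of this kind to Betti numbers of edge ideals. For larger $d$, the closest work we know is that of Bukh and Jeffs \cite{BJ}, who showed that there are $2^{\Theta(n^{d})}$ complexes on $n$ vertices which are $(d-1)$-collapsible. Theorem~\ref{leray} replaces this estimate by an asymptotic formula. We follow the usual plan of proving an approximate structure theorem and then an exact one, which was carried out for some monotone properties of triple systems in \cite{BM,PeS}.

The paper is arranged as follows. Section~\ref{prelim} collects the background and isolates two local consequences of linearity. Section~\ref{split} treats split clutters. In Section~\ref{templates} we find the largest families of $d$-sets that can be added or removed independently without destroying linearity. The key point is that such a family is, approximately, a set-pair system in the sense of Bollob\'as \cite{Bol}. Section~\ref{count} turns this extremal result into the count, and Section~\ref{conseq} gives the applications.

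\section{Preliminaries}\label{prelim}

We fix $d\geq2$ and put $\theta=1-1/d$. We write $F+v$ for $F\cup\{v\}$, $F-v$ for $F\setminus\{v\}$, and $\xb_F$ for $\prod_{i\in F}x_i$. The letter $c$ denotes a positive constant depending only on $d$, which may change from line to line.

\subsection{Clutters and their ideals}
A \emph{$d$-uniform clutter} $\C$ on $[n]$ is a family of $d$-subsets of $[n]$, called \emph{circuits}. The other $d$-subsets are \emph{non-circuits}, and their monomials generate the ideal $I(\bar\C)$. We regard the zero ideal as having a linear resolution. A \emph{clique} is a set all of whose $d$-subsets are circuits. The cliques form a complex $\Delta(\C)$ with Stanley--Reisner ideal $I(\bar\C)$.

The facets of the Alexander dual $\Delta(\C)^\vee$ are the complements of the non-circuits. This complex is Cohen--Macaulay if and only if $I(\bar\C)$ has a linear resolution \cite{ER}. An order of the non-circuits has \emph{linear quotients} if, whenever $G$ precedes $F$, there are $v\in G\setminus F$ and $u\in F$ such that $F-u+v$ precedes $F$. Such orders correspond to the shellings of $\Delta(\C)^\vee$, and they give a linear resolution over every field \cite[Section 8.2]{HH}.

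A $(d-1)$-set $e$ is \emph{simplicial} if $e\cup\{v\colon e+v\in\C\}$ is a clique. A clutter is \emph{chordal} if it can be emptied by repeatedly deleting all circuits through a simplicial set. Repeatedly deleting some of the circuits through a simplicial set produces a \emph{simplicial subclutter}. The \emph{decomposable} clutters are those obtained from complete clutters by gluing along cliques and passing to simplicial subclutters; see \cite[Definition 2.1]{BYZ2}. The following facts are recorded, with their sources, in \cite[Theorem 1.9 and Corollary 4.5]{BYZ2}.

\begin{thm}\label{known}
\begin{itemize}
\item[\rm (i)] If $\D$ is a simplicial subclutter of $\C$, then $I(\bar\D)$ has a linear resolution if and only if $I(\bar\C)$ has one.
\item[\rm (ii)] If $I(\bar\C)$ is squarefree stable, then $\C$ is chordal and decomposable.
\end{itemize}
\end{thm}

\subsection{Locally linear clutters}

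\begin{defn}
A $d$-uniform clutter is \emph{locally linear} if it has the following two properties.
\begin{itemize}
\item[(L1)] For any distinct non-circuits $F$ and $G$, there is a non-circuit $F'\subseteq F\cup G$ with $|F'\setminus F|=1$.
\item[(L2)] Let $W$ be a disjoint union of sets $S_1,\ldots,S_t$ of size at least two, with $|W|=d+t$. If all the $d$-sets obtained from $W$ by omitting one vertex of each $S_i$ are circuits, then each of them lies in a clique of size $d+1$ contained in $W$.
\end{itemize}
\end{defn}

Both properties pass to induced subclutters. For $d=2$, each says that there is no induced $4$-cycle.

\begin{lem}\label{local}
Suppose that, over some field, $\beta_{i,j}(I(\bar\C))=0$ whenever $i\leq d-1$ and $j>i+d$. Then $\C$ is locally linear.
\end{lem}

\begin{proof}
The syzygy between $\xb_F$ and $\xb_G$ is a combination of linear syzygies whose multidegrees are contained in $F\cup G$. One of these involves $\xb_F$, which gives (L1).

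In (L2), the given circuits are the facets of the $(d-1)$-sphere $\partial S_1*\cdots*\partial S_t$. Since $t\leq d$, Hochster's formula \cite[Theorem 8.1.1]{HH} gives
\[
\dim\widetilde H_{d-1}(\Delta(\C)|_W)\leq\beta_{t-1,d+t}(I(\bar\C))=0 .
\]
So the fundamental cycle of the sphere is a boundary in $\Delta(\C)|_W$, and each of its facets lies in a larger face.
\end{proof}

\subsection{Counting tools}
A \emph{box} in a family of $r$-subsets of an $m$-set $U$ is a sequence $u_1,u_1',\ldots,u_r,u_r'$ of distinct vertices such that all $2^r$ transversals of the pairs $\{u_i,u_i'\}$ belong to the family. By repeated use of the Cauchy--Schwarz inequality, if a subset of $U^r$ has density $\eta$, then at least $\eta^{2^r}m^{2r}$ sequences have all their transversals in it. Only $O(m^{2r-1})$ sequences repeat a vertex. This gives the first two facts below, which go back to Erd\H os \cite{Erdos}.
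\begin{itemize}
\item[(P1)] A family of $\Omega(m^r)$ sets has $\Omega(m^{2r})$ boxes. Given a partition of $U$ into two parts, we may also require $u_i$ and $u_i'$ to lie in the same part for every $i$.
\item[(P2)] A family without boxes has $O(m^{r-2^{-r}})$ members. For $r=0$ it is empty.
\item[(P3)] (McDiarmid \cite{McD}) Suppose that a function of $M$ independent random bits changes by at most $b$ when one bit is changed. Then it deviates from its mean by at least $t$ with probability at most $2\exp(-2t^2/(Mb^2))$.
\item[(P4)] (Finner \cite{Finner}) If the events $E_1,\ldots,E_q$ are determined by independent random bits, and each bit is used by at most $k$ of them, then $\Pr(\bigcap E_i)\leq\prod\Pr(E_i)^{1/k}$.
\end{itemize}
We also use the chain rule for the entropy $H$, measured in bits, and Pinsker's inequality.

\section{Split clutters}\label{split}

In this section we establish the properties of split clutters and count them.

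\begin{defn}[Split clutter]
Let $(A,B)$ be a partition of the vertex set of $\C$; empty parts are allowed. The \emph{type} of a $d$-set $F$ is $|F\cap A|$. A \emph{defect} of $\C$ is a circuit of type $0$ or a non-circuit of type at least $2$. The clutter is \emph{split} if it has no defects with respect to some partition.
\end{defn}

There are $N(A,B)=|A|\binom{|B|}{d-1}$ sets of type $1$, and in a split clutter they can be chosen freely. Thus $s_{n,d}=\sum_{(A,B)}2^{N(A,B)}$. If $|A|=pn$, then
\begin{equation}\label{N}
N(A,B)=\big(dp(1-p)^{d-1}+O(1/n)\big)\binom nd .
\end{equation}
The function $dp(1-p)^{d-1}$ attains its maximum $\theta^{d-1}$ on $[0,1]$ only at $p=1/d$.

\begin{prop}\label{splitprop}
Let $\C$ be a split $d$-uniform clutter on $[n]$.
\begin{itemize}
\item[\rm (i)] $\C$ is chordal and decomposable.
\item[\rm (ii)] $I(\bar\C)$ has linear quotients, and every shelling of $\Delta(\C)^\vee$ extends to a shelling of the $(n-d-1)$-skeleton of the simplex on $[n]$.
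\end{itemize}
\end{prop}

\begin{proof}
(i) Number the vertices so that $B$ comes first. Let $\C_t$ consist of all $d$-sets of type at least $t$. The ideal $I(\bar\C_t)$ is squarefree stable, so $\C_t$ is chordal and decomposable. In any split clutter with partition $(A,B)$, every $(d-1)$-subset of $B$ is simplicial. Each circuit of type $1$ contains exactly one such subset, and the other circuits contain none. Hence $\C$ equals $\C_1$ or is a simplicial subclutter of it, and so $\C$ is decomposable. Deleting all circuits through these subsets turns $\C$ into $\C_2$, so $\C$ is chordal.

(ii) Order all $d$-sets by increasing type. Within type $1$ put the non-circuits first, and within every other type use the lexicographic order. We check that this order has linear quotients. Let $G$ precede $F$.

If $F$ has type $0$, we use the fact that the lexicographic order on the subsets of a given size has linear quotients. Suppose that $F$ has positive type. If $G\setminus F$ contains a vertex $b\in B$, exchange a vertex of $F\cap A$ for $b$. Otherwise $G\cap B=F\cap B$. In type $1$ the two sets then differ in one vertex, and in higher types we use the lexicographic order on subsets of $A$.

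The non-circuits form an initial segment of this order. Whether a facet can be appended to a shelling depends only on the set of earlier facets, so both assertions follow.
\end{proof}

\begin{prop}\label{splitcount}
The number of split $d$-uniform clutters on $[n]$ is $(1+O(2^{-cn}))s_{n,d}$. If $d\geq3$, then for all but a proportion $O(2^{-cn})$ of them, every power $I(\bar\C)^s$ with $s\geq2$ has a non-linear minimal first syzygy.
\end{prop}

\begin{proof}
By \eqref{N} it is enough to consider partitions with $|A|,|B|\geq n/(2d)$. Fix one, and choose the sets of type $1$ uniformly at random. With probability $1-O(2^{-cn})$, every $b\in B$ lies in a non-circuit of type $1$, and for all $a\in A$ and $b\in B$ some circuit of type $1$ contains $a$ but not $b$. Suppose that this holds and that $(A^*,B^*)$ is also a partition without defects. Then $|A^*\cap B|\leq1$, since no circuit lies in $B$. The second property now gives $A\subseteq A^*$, and the first gives $A=A^*$. So the partition is unique, and the count follows.

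Let $d\geq3$. Fix a $(2d-2)$-subset of $B$ and two different partitions $\{e_1,e_2\}$ and $\{e_3,e_4\}$ of it into $(d-1)$-sets. With probability $1-O(2^{-cn})$ there are $a_1,\ldots,a_4\in A$ such that, for $(d-1)$-sets $e\subseteq e_1\cup e_2$, the set $e+a_i$ is a non-circuit exactly when $e=e_i$. Put $g_i=\xb_{e_i+a_i}$, and let $M$ be the least common multiple of $g_1^{s-1}g_2$ and $g_1^{s-2}g_3g_4$.

The degree of $M$ in the variables of $B$ is $s(d-1)$. So a generator of $I(\bar\C)^s$ dividing $M$ has the form $\prod g_i^{k_i}$ and agrees with $M$ in these variables. Looking at vertices of $e_2\cap e_3$ and $e_2\cap e_4$, we get $k_2+k_3=k_2+k_4=1$. Hence only the two given generators divide $M$. Their syzygy is therefore minimal, and it has degree $sd+2$.
\end{proof}

\section{Templates and an extremal problem}\label{templates}

\begin{defn}[Template]
A \emph{template} is a pair $T=(T^-,T^+)$ of $d$-uniform clutters on the same vertex set with $T^-\subseteq T^+$. The members of $T^+\setminus T^-$ are \emph{free}. A \emph{realization} of $T$ is a clutter between $T^-$ and $T^+$, and $T$ is \emph{good} if all its realizations are locally linear. We write $T_{A,B}$ for the template whose realizations are the split clutters with partition $(A,B)$.
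\end{defn}

We show that $T_{A,B}$ is essentially the only good template with the largest possible number of free sets. The starting point is the following lemma.

\begin{lem}\label{group}
Let $T$ be a good template. Every free set $F$ lies in a unique maximal clique $Q(F)$ of $T^+$, and every other free set contained in $Q(F)$ meets $F$ in $d-1$ vertices.
\end{lem}

\begin{proof}
Let $Q(F)$ be the set of vertices $v$ such that $F+v$ is a clique of $T^+$. It contains every clique through $F$. Let $G\neq F$ be a $d$-subset of $Q(F)$ which is not in $T^-$. Apply (L1) to the realization $T^+\setminus\{F,G\}$. It gives a non-circuit $F'\neq F$ contained in $F+v$ for some $v\in G$. As $F'\in T^+$, we must have $F'=G$. Thus $G\in T^+$ and $|G\setminus F|=1$, which proves both claims.
\end{proof}

We call the family of free sets inside one clique $Q(F)$ a \emph{group}. A family of $d$-sets which pairwise meet in $d-1$ vertices either lies in a $(d+1)$-set or has a common $(d-1)$-subset. So the members of a group of size greater than $d+1$ have a common $(d-1)$-subset, the \emph{kernel} of the group.

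For the exact count we need the extremal result also near a fixed set of vertices. We use the following setting.
\begin{itemize}
\item[$(*)$] The vertex set is a disjoint union $\sigma\cup U$, with $j=|\sigma|\leq d-1$ and $r=d-j$. If $\sigma\neq\varnothing$, we are also given a partition $(A,B)$ of the vertex set with $|\sigma\cap A|\leq1$, and we put $A'=A\cap U$ and $B'=B\cap U$.
\end{itemize}
The \emph{density} of a family of $d$-sets containing $\sigma$ is its size divided by $\binom{|U|}{r}$. Put
\[
\varphi=\begin{cases} r\theta^{r-1}/d&\text{if $\sigma=\varnothing$ or $\sigma\subseteq B$},\\
\theta^r&\text{if $|\sigma\cap A|=1$}.\end{cases}
\]
This is the limiting density of the sets of type $1$ through $\sigma$ when $A$ contains a proportion $1/d$ of the vertices. For $j\leq1$ it equals $\theta^{d-1}$.

We call a partition \emph{relevant} in the following cases. If $j=0$, every partition is relevant. If $j=1$, the relevant partitions are $(A,B)$ and the one obtained by moving $\sigma$ to the other part. If $j\geq2$, only $(A,B)$ is relevant.

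\begin{prop}\label{stab}
In the setting $(*)$, let $m=|U|\to\infty$ and let $T$ be a good template. If $\sigma\neq\varnothing$, assume that $|A'|=m/d$ and that $T$ agrees with $T_{A,B}$ on the $d$-sets not containing $\sigma$. Then the free sets containing $\sigma$ have density at most $\varphi+o(1)$. If their density is $\varphi-o(1)$, then $T$ differs on only $o(m^r)$ sets from the template of a relevant partition.
\end{prop}

\begin{proof}
Cliques are taken in $T^+$. Put $\delta=1/\log m$ and $\varepsilon=2^{-d}$. Let $Z=U$ if $\sigma=\varnothing$, and $Z=A'$ otherwise. In the second case a clique has at most $d-1$ vertices in $B'$, and every $d$-set which meets $A'$ and does not contain $\sigma$ belongs to $T^+$.

For a group with a kernel $e\supseteq\sigma$, let $P$ be the set of $z\in Z$ such that $e+z$ is in the group. We call $(e,P)$ a \emph{flower} if $|P|\geq\delta m$. If $\sigma\ne\varnothing$, we call a free set $F\supseteq\sigma$ \emph{flat} if $F\setminus\sigma\subseteq B'$ and $A'\subseteq Q(F)$.

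There are no flat sets when $\sigma\subseteq B$ and $j\geq2$. Indeed, take distinct $s,s'\in\sigma$ and distinct $a,a'\in A'$. The free sets $F-s+a$ and $F-s'+a'$ would both lie in $Q(F)$, contrary to Lemma~\ref{group}.

\medskip
\emph{Step 1. All but $o(m^r)$ of the free sets containing $\sigma$ are flat or have the form $e+z$, where $(e,P)$ is a flower and $z\in P$.}

Let $\mathcal R$ be the family of the remaining free sets containing $\sigma$. A group whose kernel does not contain $\sigma$ has at most one member containing $\sigma$. Hence every group has at most $\delta m+2d$ members in $\mathcal R$.

Suppose that $|\mathcal R|=\Omega(m^r)$ along a subsequence. By (P1), the sets $F\setminus\sigma$ with $F\in\mathcal R$ form $\Omega(m^{2r})$ boxes. If $\sigma\neq\varnothing$, we take $u_i$ and $u_i'$ in the same part. For such a box put $F=\sigma\cup\{u_1,\ldots,u_r\}$. If $u_i'\in Q(F)$, then $F-u_i+u_i'$ is in the group of $F$. This happens for only $O(\delta m^{2r})$ boxes, which we discard. If $\sigma=\varnothing$, any remaining box contradicts (L2) for $T^+$.

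Let $\sigma\neq\varnothing$. For a remaining box we have $A'\not\subseteq Q(F)$. Otherwise, since $F$ is not flat, some $u_i$ would lie in $A'$, and then $u_i'\in A'\subseteq Q(F)$. For each such $F$ fix $a_F\in A'\setminus Q(F)$. Only $O(m^{2r-1})$ boxes use their own vertex $a_F$. For any other box, the sets $\sigma+a_F,\{u_1,u_1'\},\ldots,\{u_r,u_r'\}$ satisfy the hypothesis of (L2) in $T^+$. So $Q(F)$ contains $a_F$ or some $u_i'$, a contradiction.

\medskip
\emph{Step 2. Kernels are nearly simplicial.}

Say that a vertex $y$ is \emph{exceptional} for a flower $(e,P)$ with clique $Q$ if $y\notin Q$ and $e+y\in T^+$. Fix $y$ and $z$, and consider the flowers with $z\in P$ for which $y$ is exceptional. We claim that their sets $e\setminus\sigma$ form no box.

Otherwise, apply (L2) to $\sigma+y+z$ and the $r-1$ pairs of the box, and put $e=\sigma\cup\{u_1,\ldots,u_{r-1}\}$. Since $y\notin Q(e+z)$, some $u_i'$ lies in $Q(e+z)$. Then $e-u_i+u_i'+z$ is a member of the group which does not contain its kernel. This is impossible.

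By (P2) there are $O(m^{r-1-\varepsilon})$ such flowers for each $y$ and $z$. Hence there are $O(m^{r-\varepsilon}/\delta)$ pairs consisting of a flower and an exceptional vertex. In particular, only $O(m^{r-1-\varepsilon}/\delta^2)$ flowers have $\delta m$ or more exceptional vertices.

\medskip
\emph{Step 3. An approximate set-pair condition.}

Let $L=\lfloor\log m\rfloor$. Let $v_1,\ldots,v_L$ be independent uniform vertices of $U$, and put $Y=\sigma\cup\{v_1,\ldots,v_L\}$. We say that a \emph{clash} occurs if there is a flower $(e',P')$ with $e'\subseteq Y$, together with one of the following:
\begin{itemize}
\item a different flower $(e,P)$ with $e\subseteq Y$ and $e'\subseteq e\cup P$;
\item a flat set $F\subseteq Y$ with $e'\subseteq F\cup A'$.
\end{itemize}
We claim that a clash has probability $O(m^{-\varepsilon/2})$.

Flowers with the same kernel have disjoint sets $P$, so there are at most $1/\delta$ of them. A given $t$-subset of $U$ lies in $Y$ with probability at most $(L/m)^t$. Hence, with probability $1-O(m^{-\varepsilon/2})$, every flower $(e',P')$ with $e'\subseteq Y$ has the following three properties. It has fewer than $\delta m$ exceptional vertices. None of them lies in $Y$. If $\sigma\neq\varnothing$, its group has no member $e'+b$ with $b\in B'\cap Y$. The first two properties come from Step 2, and the third from the fact that a clique has at most $d-1$ vertices in $B'$.

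Assume that these properties hold, and let $Q'$ be the clique of $(e',P')$. In a clash of the first kind, $e\cup P$ is a clique containing $e'$. So each of its vertices lies in $Q'$ or is exceptional for $(e',P')$. Thus $e+z\subseteq Q'$ for some $z\in P$, and the two flowers coincide. In a clash of the second kind, the same argument gives $F\subseteq Q'$. Then $F$ is a member $e'+b$ of the group, with $b\in B'\cap Y$. Both conclusions are excluded, so the claim holds.

\medskip
\emph{Step 4. The upper bound.}

We imitate the permutation proof of Bollob\'as's inequality. To a flower $(e,P)$ attach the event that the sequence $v_1,\ldots,v_L$ has at least $r-1$ terms outside $P$, and that the first $r-1$ of them form $e\setminus\sigma$. To a flat set $F$ attach the event that the first $r$ terms lying in $B'$ exist and form $F\setminus\sigma$. We call the probability of such an event its \emph{weight} $w$.

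At most $L^d/\delta+1$ events can occur together. If two occur, then there is a clash; for two flowers, take as $(e',P')$ one whose kernel is completed first. By Step 3,
\begin{equation}\label{weights}
\sum w=\Pr(\text{some event occurs})+o(1)\leq1+o(1).
\end{equation}

A flat set has weight $(1+o(1))\,r!/(\theta m)^r$. A flower with $|P|=pm$ has weight $(r-1)!\,g(p)/m^{r-1}$, where $g$ is the Taylor polynomial of $(1-p)^{-(r-1)}$ of order $L-r+1$. By Dini's theorem, $1/g(p)$ tends to $(1-p)^{r-1}$ uniformly on $[0,1]$. Put $\psi(p)=rp(1-p)^{r-1}$. By Step 1, the density of the free sets containing $\sigma$ is
\begin{equation}\label{dens}
\sum_{\text{flowers}}\psi(|P|/m)\,w+\theta^r\sum_{\text{flat sets}}w+o(1).
\end{equation}

If $j=0$, then $\psi$ has its unique maximum at $1/d$. If $j>0$, then $|P|/m\leq1/d$, and $\psi$ is strictly increasing on $[0,1/d]$. Moreover, $\psi(1/d)=\frac r{d-1}\theta^r$. Flat sets exist only if $j=1$ or $|\sigma\cap A|=1$, and then $\varphi=\theta^r$. So every coefficient occurring in \eqref{dens} is at most $\varphi$, and the upper bound follows from \eqref{weights}.

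\medskip
\emph{Step 5. The extremal case.}

Now let the density be $\varphi-o(1)$. Below, ``almost all'' means all but a proportion $o(1)$, and $P\approx P'$ means $|P\triangle P'|=o(m)$. We may pass to subsequences. We show that one of the following holds for some relevant partition, again denoted by $(A,B)$, with traces $A',B'$ on $U$.
\begin{itemize}
\item[(a)] We have $\sigma\subseteq B$, and almost every $(d-1)$-set $e$ with $\sigma\subseteq e\subseteq B$ is the kernel of a flower with $P\approx A'$.
\item[(b)] We have $|\sigma\cap A|=1$, and almost every $d$-set between $\sigma$ and $\sigma\cup B'$ is flat.
\end{itemize}

Let $\lambda$ and $\mu$ be the total weights of the flowers and of the flat sets. By \eqref{dens}, $\lambda+\mu\to1$. If $j\geq2$ and $|\sigma\cap A|=1$, then $\psi(1/d)<\varphi$. So $\mu\to1$, which is (b).

In the other cases, after discarding flowers of total weight $o(1)$, all flowers have $|P|=(1/d+o(1))m$. We also discard every flower which shares its kernel with another. These have total weight $o(1)$, because their events force a clash. Let $E$ be the set of remaining kernels, and write $(e,P_e)$ for the remaining flowers. Each of them has weight $(1+o(1))(r-1)!/(\theta m)^{r-1}$. By Step 3, for fixed $t$ only $o(m^t)$ choices of $v_1,\ldots,v_t$ force a clash.

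Suppose that $j=0$. Then $|E|=\Omega(m^{d-1})$. We claim that for almost all triples $(e,u,y)$ with $u\in e\in E$ and $y\notin e$,
\begin{equation}\label{swap}
e-u+y\in E\quad\Longleftrightarrow\quad y\notin P_e .
\end{equation}
If $y\in P_e$ and $e-u+y\in E$, the vertices of $e+y$ force a clash. Suppose that $y\notin P_e$ and $e-u+y\notin E$, and let the random sequence begin with $e-u$, then $y$, then $u$. If the event of some $e^*\in E$ occurs, then $e^*$ is not completed before time $d$, so $e+y\subseteq e^*\cup P_{e^*}$. It follows that $e^*\neq e$ and that there is a clash. Thus such a sequence has a clash or none of the remaining events. This has probability $o(1)$, which proves \eqref{swap}.

By \eqref{swap}, almost every $e\in E$ satisfies
\begin{equation}\label{nbr}
P_e\approx\{y\colon e-u+y\notin E\}\qquad\text{for all $u\in e$}.
\end{equation}
Start from a uniformly random $e_0\in E$, and replace its vertices one at a time by independent uniform vertices outside $P_{e_0}$. The law of each intermediate set is at most a constant times the uniform law. So, with probability $1-o(1)$, none of these sets is an exception to \eqref{nbr}. By induction along the walk, with probability $1-o(1)$ each of them lies in $E$ and has $P\approx P_{e_0}$. Hence (a) holds with $A=P_{e_0}$ for a suitable $e_0$.

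Suppose that $j\geq1$. Then $P_e\approx A'$ for all $e\in E$. Assume that $\Omega(m^{r-1})$ members of $E$ meet $A'$. By convexity there are then $\Omega(m^r)$ pairs $\rho+a,\rho+a'\in E$ with distinct $a,a'\in A'$. Almost all of them have $a'\in P_{\rho+a}$ and force a clash, which is impossible. So, up to $o(1)$, the number $\lambda$ is the proportion of members of $E$ among the $(d-1)$-sets between $\sigma$ and $\sigma\cup B'$. If $j\geq2$, we are in the case $\sigma\subseteq B$, so $\mu=0$ and (a) holds.

Finally let $j=1$. Consider pairs $e\subset F$ of sizes $d-1$ and $d$ between $\sigma$ and $\sigma\cup B'$. If $e\in E$ and $F$ is flat, the pair forces a clash. Since $\lambda+\mu\to1$, exactly one of these two conditions holds for almost all pairs. Therefore membership in $E$ is almost always preserved when a vertex of $e\setminus\sigma$ is replaced by a random vertex of $B'$. Replacing all these vertices gives $\lambda(1-\lambda)\to0$. If $\lambda\to1$, we put $\sigma$ in $B$ and get (a). If $\lambda\to0$, we put $\sigma$ in $A$ and get (b).

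\medskip
\emph{Step 6. Comparison with $T_{A,B}$.}

We need only consider sets containing $\sigma$. In both cases, almost all sets of type $1$ are free. By Step 4, only $o(m^r)$ other sets are free. Almost every set of type at least $2$ lies in a clique $e\cup P$ in case (a), or in a clique $F\cup A'$ in case (b). So almost all such sets belong to $T^-$.

Sets of type $0$ occur only in case (a). For almost every such set $F$, all $(d-1)$-sets between $\sigma$ and $F$ are kernels as in (a). Let $e$ be one of them, and choose $a$ in all the corresponding sets $P$. Then all the sets $F-u+a$ with $u\in F$ are free. If $F\in T^+$, they lie in the clique $F+a$, and hence in the group with kernel $e$. But only one of them contains $e$. Thus $F\notin T^+$, and the proof is complete.
\end{proof}

\section{Almost all locally linear clutters are split}\label{count}

The \emph{link} of a set $\sigma$ in $\C$ is $\{F\setminus\sigma\colon\sigma\subseteq F\in\C\}$. We will encode a clutter by the links of the sets at which its defects concentrate. This requires two lemmas.

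Let $U=[n]\setminus\sigma$, and let $m\geq d^2$ be a multiple of $d$. A \emph{window} is an $m$-subset $W$ of $U$, with $|W\cap A|=m/d$ if $\sigma\neq\varnothing$. Let $\Lambda$ be a family of $(d-|\sigma|)$-subsets of $U$, regarded as a possible link of $\sigma$. Consider all clutters on $\sigma\cup W$ in which the link of $\sigma$ is the restriction of $\Lambda$, and in which every defect contains $\sigma$. We call $W$ \emph{admissible} for $\Lambda$ if all of them are locally linear. For $\sigma=\varnothing$ this just says that the restriction of $\Lambda$ to $W$ is locally linear.

The first lemma transfers Proposition~\ref{stab} to a count. The device of gaining near-independence by conditioning on a random sample is borrowed; compare \cite{Tao,RT}.

\begin{lem}\label{links}
Fix $\eta>0$ and the values of $|\sigma|$ and $|\sigma\cap A|$ in $(*)$. There are $m$ and $\gamma>0$ such that the following holds for large $n$, provided that $\big||A|-n/d\big|\leq\gamma n$ when $\sigma\ne\varnothing$. At most $2^{(\varphi-\gamma)\binom nr}$ possible links $\Lambda$ of $\sigma$ have both of these properties:
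\begin{itemize}
\item[\rm (i)] the proportion of inadmissible windows is at most $\gamma$;
\item[\rm (ii)] for every relevant partition, $\Lambda$ gives more than $\eta n^r$ defects containing $\sigma$.
\end{itemize}
\end{lem}

\begin{proof}
Otherwise there is a sequence of counterexamples in which $m\to\infty$, while $\gamma$ and $1/n$ tend to zero as fast as we wish in terms of $m$. Let $\Lambda$ be uniformly distributed on the links satisfying (i) and (ii). Then $H(\Lambda)\geq(\varphi-o(1))\binom nr$. For an $r$-set $s$, let $X_s$ be the indicator of $s\in\Lambda$.

Choose independent uniform windows $W_1,W_2,\ldots$. Let $\mathcal F_t$ consist of $W_1,\ldots,W_t$ and the values $X_s$ for all $s$ meeting their union. Let $W$ be a further uniform window, and let $s$ be a uniform $r$-subset of $W$. The sequence $h_t=H(X_s\mid s,\mathcal F_t)$ is non-increasing and lies in $[0,1]$. Fix $t\leq\sqrt n$ with $h_t-h_{t+1}\leq1/\sqrt n$.

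Given $s$, we can couple $W$ with $W_{t+1}$ so that $W\setminus s\subseteq W_{t+1}$ with probability $1-O(m/n)$. Indeed, when $W_{t+1}$ misses $s$, we replace a random $r$-subset of it by $s$, respecting the parts if $\sigma\ne\varnothing$. Every $r$-subset of $W$ other than $s$ meets $W\setminus s$. Hence
\[
H\big(X_s\mid s,W,\mathcal F_t,(X_{s'})_{s'\subseteq W,\,s'\neq s}\big)\geq h_{t+1}-O(m/n)\geq h_t-O(m/\sqrt n).
\]
Compare the conditional law of $(X_s)_{s\subseteq W}$, given $\mathcal F_t$, with the product of its marginals. By the chain rule, their expected relative entropy is $O(m^{r+1}/\sqrt n)$. By Pinsker's inequality, their expected total variation distance tends to zero as fast as we wish in terms of $m$.

Put $p_s=\Pr(X_s=1\mid\mathcal F_t)$. Define a template $T$, depending on $\mathcal F_t$, as follows. The set $\sigma\cup s$ is in $T^-$ if $p_s>1-1/m$, is outside $T^+$ if $p_s<1/m$, and is free otherwise. On the sets not containing $\sigma$, let $T$ agree with $T_{A,B}$.

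Every link on $W$ allowed by $T$ has probability at least $m^{-\binom mr}$ under the product law. By (i) and Markov's inequality, the restriction of $T$ to $\sigma\cup W$ is therefore good with probability $1-o(1)$. The expected number of sets on which $\Lambda$ contradicts $T$ is at most $\binom nr/m$. Let $\xi$ be the density of the free sets of $T$ containing $\sigma$. Then
\[
H(\Lambda)\leq tmn^{r-1}+\sum_sH(X_s\mid\mathcal F_t)\leq\big(\mathbb E\xi+o(1)\big)\binom nr ,
\]
so $\mathbb E\xi\geq\varphi-o(1)$.

By Chebyshev's inequality, any given family of $r$-sets has the same density in $W$ as in $U$, up to $o(1)$, with probability $1-o(1)$. So Proposition~\ref{stab} gives $\xi\leq\varphi+o(1)$ with probability $1-o(1)$. It follows that $\xi\to\varphi$ in probability. We can now fix an outcome in which $\xi=\varphi+o(1)$, almost all windows are good, and $\Lambda$ contradicts $T$ on $o(n^r)$ sets. By Proposition~\ref{stab}, on almost every window $T$ is within $o(m^r)$ of the template of a relevant partition.

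If $\sigma\neq\varnothing$, there are at most two relevant partitions. Comparing densities again, $T$ is within $o(n^r)$ of the template of one of them. This contradicts (ii).

If $\sigma=\varnothing$, let $B$ be the set of vertices $v$ such that at least one sixth of the $d$-sets through $v$ lie outside $T^+$, and let $A=[n]\setminus B$. For almost every window $W$ and almost every $v\in W$, this proportion is the same in $W$ as in $[n]$, up to $o(1)$. Let $(A_W,B_W)$ be the partition given by Proposition~\ref{stab}. By \eqref{N}, $|A_W|=(1/d+o(1))m$. So the proportion in $W$ is $o(1)$ for almost all $v\in A_W$, and it is $\theta^{d-1}+o(1)>1/3$ for almost all $v\in B_W$. Thus $B_W$ and $B\cap W$ differ in $o(m)$ vertices. It follows that $T$ is within $o(n^d)$ of $T_{A,B}$, again contradicting (ii).
\end{proof}

The second lemma verifies condition (i) when the clutter looks like a random split clutter around $\sigma$. Given $\C$ and $(A,B)$, put $f(F)=1$ for circuits of type $1$, $f(F)=-1$ for non-circuits of type $1$, and $f(F)=0$ for all other sets. For a non-empty family $\Pi$ of $i$-sets with $i<d$, define
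\[
\|\Pi\|=\max\Big|\,n^{-(d-i)}\sum_{x\in[n]^{d-i}}\ \prod_{\pi\in\Pi}f\big(\pi\cup\{x_1,\ldots,x_{d-i}\}\big)\prod_{t=1}^{d-i}g_t(x)\Big| .
\]
The maximum is over all functions $g_t$ with values in $[-1,1]$ such that $g_t$ does not depend on $x_t$. It is attained by functions with values $\pm1$.

\begin{lem}\label{quasi}
Fix $m$. Let $\C$ be locally linear, let $|A|,|B|\geq n/(2d)$, let $1\leq|\sigma|\leq d$, and let $\kappa\geq1/n$. Suppose that every proper subset $\pi$ of $\sigma$ lies in at most $\kappa n^{d-|\pi|}$ defects. Suppose also that $\|\Pi\|\leq\kappa$ for every non-empty family $\Pi$ of proper subsets of $\sigma$ of equal size. Then:
\begin{itemize}
\item[\rm (i)] the proportion of windows inadmissible for the link of $\sigma$ is $O_m(\kappa)$;
\item[\rm (ii)] if $|\sigma|=d$ or $|\sigma\cap A|\geq2$, then $\sigma$ lies in $O_m(\kappa)n^{d-|\sigma|}$ defects.
\end{itemize}
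\end{lem}

\begin{proof}
(i) Choose $x_1,\ldots,x_m$ independently, the first $m/d$ from $A$ and the others from $B$. They form a window with probability $1-O_m(1/n)$. Fix an inadmissible pattern for the link on an ordered window, and let $\mathcal E$ be the event that it occurs. Choose a pattern of circuits among the sets of type $1$ not containing $\sigma$ which witnesses the inadmissibility. Since $\C$ is locally linear, the two patterns can occur together only if $\sigma\cup\{x_1,\ldots,x_m\}$ includes a defect not containing $\sigma$. Hence
\[
\mathbb E\Big[\mathbf 1_{\mathcal E}\prod_F\big(1\pm f(F)\big)\Big]=O_m(\kappa).
\]
Here $F$ runs over the sets of type $1$ in $\sigma\cup\{x_1,\ldots,x_m\}$ not containing $\sigma$, and the signs are given by the witness.

Expand the product. The constant term contributes $\Pr(\mathcal E)$. In any other term, choose a factor $f(F)$ whose set $S$ of variables is as large as possible. Then $|S|>d-|\sigma|$. The factors depending on exactly the variables in $S$ form the product over a family $\Pi$ as in the hypothesis. Every other factor misses a variable of $S$. The same is true of the factors of $\mathbf 1_{\mathcal E}$, each of which depends on $d-|\sigma|$ variables.

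After fixing the variables outside $S$, we see that the term is $O_m(\|\Pi\|+1/n)$. Here the conditions $x_t\in A$ or $x_t\in B$ are absorbed into the functions $g$ if $|S|\geq2$, and they are enforced by $f$ if $|S|=1$. So $\Pr(\mathcal E)=O_m(\kappa)$, and we sum over the patterns.

(ii) By (i), it suffices to show that $W$ is inadmissible whenever $\sigma\cup W$ includes a defect $F\supseteq\sigma$.

Suppose that $|\sigma\cap A|\geq2$. Make all sets of type $1$ circuits, and choose a $d$-set $G$ with $F\cap B\subseteq G\subseteq B\cap(\sigma\cup W)$. Both $F$ and $G$ are non-circuits. Every $d$-subset of $F\cup G$ with exactly one vertex outside $G$ has type $1$, so (L1) fails.

Otherwise $F=\sigma$ is a circuit of type $0$. If $W$ were admissible, adding $F$ to both clutters of $T_{A,B}$ would give a good template on $F\cup W$. Take distinct $u,u'\in F$ and distinct $a,a'\in W\cap A$. Then $Q(F-u+a)$ contains $u$ and $a'$, and hence the free set $F-u'+a'$. This contradicts Lemma~\ref{group}.
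\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
The number of locally linear $d$-uniform clutters on $[n]$ which are not split is $O(2^{-cn})s_{n,d}$.
\end{thm}

\begin{proof}
Put $\delta_d=1/2$. For $j=d,d-1,\ldots,1$ in turn, choose constants as follows.
\begin{itemize}
\item If $j<d$, apply Lemma~\ref{links} with $|\sigma|=j$ and $\eta=\delta_j$, for both values of $|\sigma\cap A|$. Record the two window sizes, and let $\gamma_j$ be the smaller of the two constants $\gamma$. If $j=d$, use the window size $d^2$.
\item Choose $\kappa_{j-1}>0$ sufficiently small in terms of all constants so far.
\item Choose $\delta_{j-1}>0$ sufficiently small in terms of all constants so far.
\end{itemize}
Let $n$ be large. Implied constants do not depend on these choices unless indicated.

For each clutter fix a partition $(A,B)$ with as few defects as possible. We discard the clutters with more than $\delta_0n^d$ defects. By Lemma~\ref{links} with $\sigma=\varnothing$, there are at most $2^{-cn^d}s_{n,d}$ of them. For the others, the set of defects can be chosen in $2^{O(\delta_0\log(1/\delta_0))n^d}$ ways. So by \eqref{N}, at most $2^{-cn^d}s_{n,d}$ of them have $\big||A|-n/d\big|>\kappa_0n$, and we discard these too. Now fix $(A,B)$ and put $N=N(A,B)$. It suffices to show that $O(2^{N-cn})$ of the remaining clutters with this partition have a defect.

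\medskip
\emph{The record of a clutter.}
Call a set $\sigma$ of size $j\leq d$ \emph{heavy} if it lies in more than $\delta_jn^{d-j}$ defects, and \emph{light} otherwise. The empty set is light, and every defect is heavy. So every defect contains a minimal heavy set.

A family $\Pi$ of $i$-sets is \emph{biased} if its members are proper subsets of one minimal heavy set and $\|\Pi\|>\kappa_i$. A minimal heavy set is \emph{regular} if no family of its proper subsets is biased. Let $\mathcal S$ be the collection of regular sets, and let $\mathcal P$ be a maximal collection of biased families no two of which share a member. By maximality, every defect contains a regular set or a member of a family in $\mathcal P$. We call $(\mathcal S,\mathcal P)$ the \emph{record} of the clutter. Its \emph{mass} is
\[
\omega=\sum_{\sigma\in\mathcal S}n^{d-|\sigma|}+\sum_{\Pi\in\mathcal P}n^{d-i(\Pi)},
\]
where $i(\Pi)$ is the size of the members of $\Pi$.

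By Lemma~\ref{quasi}(ii), a regular set $\sigma$ has $j=|\sigma|\leq d-1$ and $|\sigma\cap A|\leq1$. By Lemma~\ref{quasi}(i), its link satisfies condition (i) of Lemma~\ref{links}. It satisfies condition (ii) because $\sigma$ is heavy and, when $j=1$, because moving a vertex cannot reduce the number of defects. Let $N_\sigma$ be the number of sets of type $1$ containing $\sigma$. Since $N_\sigma=(\varphi+O(\kappa_0))\binom n{d-j}$, the number of possible links of $\sigma$ is at most
\begin{equation}\label{linkbound}
2^{N_\sigma-\Omega(\gamma_j)n^{d-j}} .
\end{equation}

We also need to control overlaps. A light $i$-set $\pi$ lies in $O(\delta_i\delta_k^{-1}n^{k-i})$ heavy $k$-sets for each $k>i$, and we may assume that $\delta_i/\delta_k\leq\sqrt{\delta_i}$. So for any $\tau\supseteq\pi$, there are $O(\sqrt{\delta_i})n^{d-|\tau|}$ sets of size $d$ which contain both $\tau$ and a heavy set meeting $\tau$ in $\pi$. Let $\D$ be the family of all $d$-sets containing a regular set. We obtain two estimates:
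\begin{itemize}
\item[(O1)] If $\sigma\in\mathcal S$ has size $j$, then $O(\sqrt{\delta_{j-1}})n^{d-j}$ of the $d$-sets through $\sigma$ contain another regular set.
\item[(O2)] If $\pi\in\Pi\in\mathcal P$ has size $i$, then $O(\sqrt{\delta_i})n^{d-i}$ of the $d$-sets through $\pi$ belong to $\D$.
\end{itemize}

\medskip
\emph{Clutters with a given record.}
We specify such a clutter in three stages.

First we choose the links of the regular sets, which determines the clutter on $\D$. Let $N_\D$ be the number of sets of type $1$ in $\D$. By \eqref{linkbound} and (O1), the binary logarithm of the number of choices is at most
\[
N_\D-\sum_{\sigma\in\mathcal S}\Omega(\gamma_{|\sigma|})\,n^{d-|\sigma|}.
\]

Next we list the defects through each member of each $\Pi\in\mathcal P$. This determines all the remaining defects. The members are light, so a family of $i$-sets contributes a factor of at most $2^{O(\delta_i\log(1/\delta_i))n^{d-i}}$.

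Finally we choose which of the $N-N_\D$ sets of type $1$ outside $\D$ are circuits. Define $\|\Pi\|'$ like $\|\Pi\|$, but with $f$ replaced by zero on $\D$. By (O2), each $\Pi\in\mathcal P$ must satisfy $\|\Pi\|'>\kappa_i/2$, where $i=i(\Pi)$.

Suppose that this last choice is made uniformly at random. For fixed functions $g_t$, the sum in the definition of $\|\Pi\|'$ has mean zero. It depends on $O(n^{d-i})$ bits, and each bit affects it by $O(1)$. There are $2^{O(n^{d-i-1})}$ choices of functions with values $\pm1$. By (P3),
\[
\Pr\big(\|\Pi\|'>\kappa_i/2\big)\leq2^{-\Omega(\kappa_i^2)n^{d-i}} .
\]
The families in $\mathcal P$ share no members, so each bit is used by at most $2^d$ of these events. By (P4), the bounds multiply, after changing the implied constant. The resulting saving outweighs the cost of the second stage. Altogether,
\begin{equation}\label{record}
\text{at most $2^{N-c\omega}$ clutters have a given record of mass $\omega$.}
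\end{equation}

There are $n^{O(1)}$ possible entries $\sigma$ or $\Pi$ in a record, and each contributes at least $n$ to the mass. A clutter with a defect has a non-empty record. So the number of such clutters is at most
\[
2^N\big((1+2^{-cn})^{n^{O(1)}}-1\big)=O(2^{N-cn/2}).\qedhere
\]
\end{proof}

\section{Some consequences}\label{conseq}

\subsection{Linear resolutions, chordality and Simon's conjecture}
By Proposition~\ref{splitcount} and Theorem~\ref{main}, every class of locally linear clutters which contains the split ones has $(1+O(2^{-cn}))s_{n,d}$ members on $[n]$. Moreover, all but a proportion $O(2^{-cn})$ of them are split. In view of Lemma~\ref{local} and Proposition~\ref{splitprop}, this proves the Main Theorem. The same formula counts the chordal clutters and the decomposable clutters. It also counts the Cohen--Macaulay complexes, and the shellable complexes, whose facets are $(n-d)$-subsets of $[n]$. Propositions~\ref{splitprop} and~\ref{splitcount} now give the following.

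\begin{cor}\label{froberg}
Consider the $d$-uniform clutters $\C$ on $[n]$ for which $I(\bar\C)$ has a linear resolution over a given field. All but a proportion $O(2^{-cn})$ of them have the following properties:
\begin{itemize}
\item[\rm (i)] $\C$ is chordal and decomposable;
\item[\rm (ii)] $I(\bar\C)$ has linear quotients, and hence a linear resolution over every field;
\item[\rm (iii)] $\Delta(\C)^\vee$ is shellable, and each of its shellings extends to the $(n-d-1)$-skeleton of the simplex on $[n]$;
\item[\rm (iv)] if $d\geq3$, no power $I(\bar\C)^s$ with $s\geq2$ is linearly presented.
\end{itemize}
The same holds within the class of decomposable clutters, and within the class of clutters with $\Delta(\C)^\vee$ shellable.
\end{cor}

\begin{ex}\label{sharp}
Let $\D$ be any fixed clutter on a set $Z$ whose ideal has a linear resolution over $\KK$. Choose a partition of $[n]$ with $Z\subseteq B$ and with $N=N(A,B)$ as large as possible. Take a split clutter in which no circuit has $d-1$ vertices in $Z$, and add the circuits of $\D$. The deletions in the proof of Proposition~\ref{splitprop}(i) remain valid, and they leave $\D$ together with isolated vertices. By Hochster's formula, isolated vertices do not affect linearity. So by Theorem~\ref{known}(i), the new clutter has a linear resolution over $\KK$.

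This gives $2^{N-O(n)}\geq2^{-O(n)}s_{n,d}$ such clutters with $\D$ as an induced subclutter. If $\D$ consists of two disjoint circuits, none of them is split. Hence the proportion of non-split clutters in the Main Theorem is $2^{-\Theta(n)}$.
\end{ex}

\subsection{Leray complexes}
The count extends to ideals which are not generated in a single degree. A complex $\Delta$ is \emph{$k$-Leray} over $\KK$ if its induced subcomplexes have no homology in dimensions $k$ and above. Equivalently, $\operatorname{reg}I_\Delta\leq k+1$. It is \emph{$k$-collapsible} if it can be emptied by repeatedly deleting all faces through a face of size at most $k$ which lies in a unique facet. Wegner \cite{Wegner} showed that $k$-collapsible complexes are $k$-Leray. The converse fails for $k\geq2$. If $\C$ is a chordal $d$-uniform clutter, then $\Delta(\C)$ is $(d-1)$-collapsible, directly from the definitions.

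\begin{thm}\label{leray}
Over any field, there are $(1+O(2^{-cn}))s_{n,d}$ complexes with vertices in $[n]$ which are $(d-1)$-Leray. All but a proportion $O(2^{-cn})$ of them are clique complexes of split clutters, and so are $(d-1)$-collapsible.
\end{thm}

\begin{proof}
Let $\Delta$ be $(d-1)$-Leray, and let $\C$ consist of its faces of size $d$. The minimal non-faces of $\Delta$ have size at most $d$, so $\Delta$ and $\Delta(\C)$ have the same faces of size at least $d$. Hence $I(\bar\C)$ has a linear resolution. Let $q$ be the number of $(d-1)$-sets lying in no circuit. At most $2^{2^dq}$ complexes give the same $\C$, and $\Delta=\Delta(\C)$ if $q=0$.

We repeat the count of Theorem~\ref{main} with the multiplicities $2^{2^dq}$. Since $q\leq n^{d-1}$, the clutters discarded there remain negligible. Fix a partition and a record of mass $\omega\geq0$. By \eqref{record}, the clutters with $q\leq\omega/\sqrt n$ contribute at most $2^{N-c\omega/2}$.

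Now fix $q>\omega/\sqrt n$. All defects lie among $O(\omega)$ sets determined by the record. A $(d-1)$-set which meets $A$ and lies in no circuit is contained in $\Omega(n)$ defects. So there are $O(\omega/n)$ such sets, and at least $q/2$ of the $q$ sets lie in $B$. Each of these forces $|A|$ sets of type $1$ to be non-circuits. The contribution is therefore at most
\[
2^{2^dq}\cdot2^{O(\omega)}\cdot n^{dq}\cdot2^{N-q|A|/2}\leq2^{N-\omega-cqn}.
\]
Summing over $q$, the records and the partitions, we find that all cases other than $\omega=q=0$ contribute $O(2^{-cn})s_{n,d}$. If $\omega=q=0$, then $\C$ is split and $\Delta=\Delta(\C)$. Proposition~\ref{splitcount} completes the proof.
\end{proof}

\end{document}
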